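\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\PGL{\mathrm{PGL}_2(\mathbb C)}
\def\GCD{\mathrm{GCD}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Conic components of Poncelet-Darboux curves and of Marden curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pair of coprime polynomials of degree $n$ defines a Poncelet-Darboux curve of degree $n-1$. We give a necessary and sufficient condition, in terms of multiplicities of roots, for this curve to be a union of conics and lines. It holds for every $n$ and every pair, whereas the criterion of Dragovi\'c concerns transversal curves with $n$ not divisible by $4$. We then prove that the curve decomposes completely as soon as its conics and lines have total degree greater than $n/2+3$, and that this bound is optimal. In a transversal curve, the conics and lines always form a Poncelet-Darboux curve by themselves. Finally, a Marden curve with positive masses decomposes completely exactly when it comes from a convex Poncelet polygon.
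\end{abstract}

\tableofcontents

\section{Introduction}

When a Poncelet $n$-gon moves, the intersection points of its non-adjacent sides also describe conics, and one line if $n$ is even. Darboux \cite{Da} placed the union of all these loci in a large family of curves of degree $n-1$, one for each pencil of polynomials of degree $n$. How can one read from the pencil that the curve breaks into conics and lines? The question also arises for special 't Hooft instanton bundles \cite{Tr}, \cite{Tr1}. Dragovi\'c \cite{Dr} treated it for curves transversal to the inscribed conic. He gave a necessary condition, and its converse for $n$ not divisible by $4$. Our aim is to answer the question for all $n$ and all pencils, and to find how many conics and lines a curve can contain without breaking up completely.

The problem is one of factoring $F(x)-F(y)$ for a rational function $F$. Piene and Shapiro \cite{PS} describe the relation of this factorization to monodromy, and treat polynomials and indecomposable functions of large degree. For quadratic factors in the polynomial case see \cite{Bi}, and for Blaschke products see \cite{HMPS}. Functions whose Galois closure has genus at most one are described in \cite{Pa}. Transitive groups with all subdegrees at most two were determined by Bergman and Lenstra \cite{BL}, and our classification starts from their result. Spiga \cite{Sp} showed that a group is of this kind once more than $5/6$ of the points lie in suborbits of size at most two.

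Section \ref{sec:prel} recalls the definitions and the language of monodromy.

Section \ref{sec:complete} contains the list of all completely decomposed curves and an effective criterion, Theorem \ref{th:criterion}. It follows that the condition of \cite{Dr} is sufficient for every $n$, and necessary for every $n\ne8$, see Corollary \ref{cor:D}. For $n=8$ there is an additional family.

Section \ref{sec:partial} deals with curves which have other components as well. By Theorem \ref{th:gap}, their conics and lines have total degree at most $n/2+3$, and this value is attained for all $n\ge16$ divisible by $8$. For transversal curves, Theorem \ref{th:transversal} describes the union of the conics and lines completely, and gives the exact bound for each $n$.

In Section \ref{sec:marden} we pass to Marden curves, where no conic is given in advance. For positive masses, Theorem \ref{th:marden} shows that complete decomposition forces the points to be the vertices of a Poncelet polygon. The case of masses of both signs remains open, see Section \ref{sec:conclusion}.

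\section{Preliminaries}\label{sec:prel}

\subsection{Poncelet-Darboux curves}

We work over $\C$, and {\it conic} always means smooth conic. Fix a conic $K$ and parametrize its tangents by $\PP^1$. The {\it Darboux coordinates} $\{x,y\}$ of a point are the parameters of the two tangents through it. Two independent binary forms $\phi,f$ of degree $n$, written as polynomials, define the {\it Poncelet-Darboux curve}
\begin{equation}\label{eq:S}
S:\quad \frac{\phi(x)f(y)-\phi(y)f(x)}{x-y}=0
\end{equation}
of degree $n-1$. A common factor $h$ multiplies the equation by $h(x)h(y)$, and so only adds tangents of $K$. {\it We assume throughout that $\phi$ and $f$ are coprime}, and write $F=\phi/f$, $S=S(F)$. The curve $S$ is then reduced. Functions which differ by M\"obius transformations of the source and the target are called {\it equivalent}.

Let $S_2$ be the union of the lines and conics contained in $S$, and put
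$$\nu=1+\deg S_2.$$
The curve is {\it completely decomposed} if $S=S_2$, that is, if $\nu=n$.

\begin{theorem}[Darboux \cite{Da}]\label{th:darboux}
Suppose that the tangents given by the $n$ distinct roots of a member of the pencil form an $n$-gon inscribed in a conic component of $S$. Then $S$ is completely decomposed.
\end{theorem}

A member $\Phi_t=\phi+tf$, $t\in\PP^1$, of the pencil is {\it singular} if it has a multiple root. Singular members correspond to critical values of $F$. Let $\delta(t)$ be $n$ minus the number of distinct roots of $\Phi_t$. In a general coordinate, $\delta(t)=\deg\GCD(\Phi_t,\Phi_t')$. The Riemann-Hurwitz formula reads
\begin{equation}\label{eq:RH}
\sum_t\delta(t)=2n-2.
\end{equation}
On $K$, where $x=y$, the left side of (\ref{eq:S}) becomes $\phi'f-\phi f'$. So $S$ meets $K$ transversally if and only if no member has a root of multiplicity greater than two. We then call $S$ and $F$ {\it transversal}.

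The condition of \cite{Dr} for a transversal curve is the existence of four values $t_1,\dots,t_4$ with
\begin{equation}\label{eq:D}
(\delta(t_1),\dots,\delta(t_4))=
\begin{cases}(k,k,k,k),& n=2k+1,\\ (k,k,k-1,k-1),& n=2k.\end{cases}
\end{equation}

\subsection{Monodromy and notation}

The following dictionary is standard, see \cite[Section 3]{PS}. Let $\C(Z)$ be the splitting field of $F(X)=s$ over $\C(s)$, where $Z$ is a smooth projective curve. Let $G$ be its Galois group and $\Omega\subset\C(Z)$ the set of the $n$ {\it roots}. The stabilizer $G_x$ of a root $x$ has fixed field $\C(x)$. Put
$$d(x,y)=d(y,x)=[\C(x,y):\C(x)]=[G_x:G_{xy}].$$
The pair $x,y$ is {\it symmetric} if a $\C$-automorphism of $\C(x,y)$, or equivalently an element of $G$, exchanges $x$ and $y$.

Components of $S$ correspond to $G$-orbits on unordered pairs of distinct roots. Each orbit is the edge set of a graph on $\Omega$, whose valency is the degree of the component. This degree is $d(x,y)$ for a symmetric pair and $2d(x,y)$ otherwise. The graph of a conic consists of cycles of equal length, called its {\it period}. These cycles are its Poncelet polygons.

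The group $T=\{\mu\in\PGL: F\circ\mu=F\}$ acts freely on $\Omega$ and commutes with $G$. We have $d(x,y)=1$ if and only if $y\in Tx$. The function $F$ is {\it Galois} if $T$ is transitive. Two roots are {\it linked} if they form a symmetric pair with $d(x,y)=2$. Let $U(x)$ consist of $Tx$ and of all roots linked to $x$. This is $x$ together with its neighbours in the graph of $S_2$, so that
$$|U(x)|=\nu .$$
For linked roots, $\C(x,y)$ is the function field of a curve of bidegree $(2,2)$, the classical Euler-Chasles correspondence. Hence it has genus at most one.

Recall that a finite subgroup of $\PGL$ is cyclic, dihedral, or one of $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$. In particular, a subgroup of exponent two has order at most four. We call $(\Z/2)^2$ the {\it four-group}. If a four-group $\{1,a_1,a_2,a_3\}$ acts faithfully on a curve $Y$ with rational quotient, the Riemann-Hurwitz formula gives
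\begin{equation}\label{eq:genus}
g(Y)=g(Y/a_1)+g(Y/a_2)+g(Y/a_3).
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $S'$ be a union of components of $S$. Then $F=F_1\circ F_0$, where $S'\subset S(F_0)\subset S$ and the roots of $F_0$ form one connected component of the graph of $S'$.
\end{lemma}

\begin{proof}
Let $B$ be the connected component of $x$. Its stabilizer contains $G_x$, so by L\"uroth's theorem its fixed field has the form $\C(F_0(x))$. For $g\in G$ we have $F_0(gx)=F_0(x)$ exactly when $gx\in B$.
\end{proof}

Note that the composition factors of a transversal function are transversal.

\begin{lemma}\label{lem:squares}
If $r_0\ge1$ members of the pencil are squares, then $F=L\circ H$ with $L$ Galois with group $(\Z/2)^{r_0-1}$. In particular $r_0\le3$.
\end{lemma}

\begin{proof}
Divide the other $r_0-1$ members by the last one. We get fractional-linear functions of $s$, with distinct zeros and a common pole, which are squares in $\C(x)$. Their square roots generate a Galois extension of $\C(s)$ with the stated group, and L\"uroth's theorem applies.
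\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $d(x,y)=d(x,z)=2$, $d(y,z)\le2$ and $G_{xy}\ne G_{xz}$. Then $N=\langle G_x,G_y\rangle$ contains each of $G_x,G_y,G_z$ with index two.
\end{lemma}

\begin{proof}
Let $\{z,z'\}$ be the $G_x$-orbit of $z$. Since $G_{xy}$ moves $z$, this is also its $G_y$-orbit. Hence $[N:N\cap G_z]=2$. All stabilizers have the same order and $N\ne G_x$. So $|N|=2|G_x|$ and $G_z\subset N$.
\end{proof}

\section{Complete decomposition}\label{sec:complete}

\subsection{Four families}

The first three families are classical.

\begin{example}[Galois functions]\label{ex:galois}\rm
If $F$ is Galois, then $U(x)=Tx=\Omega$. The curve has one line for each involution of $T$, and one conic for each pair $\mu^{\pm1}$ of elements of larger order.
\end{example}

\begin{example}[Chebyshev polynomials]\label{ex:cheb}\rm
The roots are $\frac12(\zeta w+\zeta^{-1}w^{-1})$ with $\zeta^n=1$. Any two have $d\le2$ and are exchanged by a map $w\mapsto c/w$. So $\nu=n$.
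\end{example}

\begin{example}[Elliptic transformations, see \cite{Ja}]\label{ex:elliptic}\rm
Let $A$ be a subgroup of order $n$ of an elliptic curve $E$. Let $\wp$ and $\wp_1$ be even functions of degree two on $E$ and $E/A$, and define $F$ by $\wp_1=F(\wp)$. The roots are $\wp(u-c)$, $c\in A$. The map $u\mapsto c+c'-u$ exchanges $\wp(u-c)$ and $\wp(u-c')$. This pair has $d=1$ if $2c=2c'$, and $d=2$ otherwise. Thus $S$ consists of $|A[2]|-1$ lines and $(n-|A[2]|)/2$ conics. The periods of the conics are the orders of the elements of $A\setminus A[2]$.

Since $E\to E/A$ is unramified, $F$ is transversal and its critical values are among the four critical values of $\wp_1$. The simple roots of these four members are the $\wp(e)$, $e\in E[2]$. They are distributed as $(1,1,1,1)$, $(0,0,2,2)$ or $(0,0,0,4)$, according as $|A[2]|=1,2$ or $4$. So (\ref{eq:D}) holds if and only if $|A[2]|\le2$.
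\end{example}

\begin{example}[Quadratic substitutions]\label{ex:quadratic}\rm
Let $F=L\circ H$, where $L$ is Galois with group $\Lambda$, and $H$ has degree two and critical values $\beta=\{b_1,b_2\}$. Each $\rho\in\Lambda$ gives two roots $y$, by $H(y)=\rho H(x)$. They lie in $\C(x)$ if and only if $\rho\beta=\beta$. Otherwise $d(x,y)=2$, and the pair is symmetric if and only if $\rho^2=1$. Hence
\begin{equation}\label{eq:nu}
n=2|\Lambda|,\qquad \nu=2\,|\Lambda_\beta\cup I|,
\end{equation}
where $\Lambda_\beta$ is the stabilizer of $\beta$ and $I=\{\rho\in\Lambda:\rho^2=1\}$.

If $\Lambda$ is a four-group, then $\nu=n=8$, and we call $F$ {\it exceptional}. For instance, let
\begin{equation}\label{eq:H}
H(z)=\frac{2z^2+3}{z^2+1}
\end{equation}
and $F=H^2+H^{-2}$. Then $S$ consists of the line $x+y=0$ and the three conics
$$ax^2y^2+b(x^2+y^2)+c=0,\qquad (a,b,c)=(4,5,6),\ (3,5,8),\ (5,7,10).$$
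This curve is transversal and has five singular members, with $\delta=4,4,4,1,1$. So it does not satisfy (\ref{eq:D}).
\end{example}

\subsection{The criterion}

\begin{theorem}\label{th:criterion}
Let $n\ge3$. The curve $S$ is completely decomposed if and only if $F$ is equivalent to a Galois function, a Chebyshev polynomial, an elliptic transformation or an exceptional function. This happens if and only if one of the following holds:
\begin{itemize}
\item[(i)] in each member of the pencil, all roots have the same multiplicity;
\item[(ii)] there are exactly three singular members, one is an $n$-th power, and the other two have at most double roots;
\item[(iii)] there are exactly four singular members, all with at most double roots;
\item[(iv)] $n=8$ and three members are squares.
\end{itemize}
\end{theorem}

We first prove a statement which will also be needed in Section \ref{sec:partial}. The division into three cases in its proof is the theorem of Bergman and Lenstra \cite{BL}; we include the short argument.

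\begin{proposition}\label{prop:two}
Suppose that $d(x,y)\le2$ for all roots $x,y$. Then either $F$ belongs to one of the four families of Theorem \ref{th:criterion}, or $\nu<n$ and $\nu\le n/2+4$.
\end{proposition}

\begin{proof}
If $G_x=1$, then $F$ is Galois.

{\it Let $G_x=\{1,\iota\}$.} If no two roots are linked, then $\nu=|T|$ is a proper divisor of $n$. Otherwise $\C(Z)=\C(x,y)$ for a linked pair, so $g(Z)\le1$. A root $gx$ lies in $Tx$ if and only if $g$ commutes with $\iota$. A root linked to $x$ is exchanged with $x$ by a unique element of $G$. The elements which occur are exactly the involutions not commuting with $\iota$. If $j>0$ is their number, then
$$\nu=\tfrac12|C_G(\iota)|+j.$$

Suppose $g(Z)=0$. If $G$ is dihedral, then $\iota$ is a reflection and $F$ is equivalent to a Chebyshev polynomial. The other groups with two non-commuting involutions are $\mathfrak S_4$ and $\mathfrak A_5$. For $\mathfrak S_4$ we get $n=12$ and $\nu=4+4$ or $2+6$. For $\mathfrak A_5$ we get $n=30$ and $\nu=2+12$.

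Suppose $g(Z)=1$, and choose the origin so that $\iota(u)=-u$. Let $A\subset G$ be the subgroup of translations. Its index is $k\in\{2,4,6\}$, and $n=k|A|/2$. For $k=2$ we have an elliptic transformation. In general $j=|A|-|A[2]|$ and $|C_G(\iota)|\le k|A[2]|$, so
$$\nu\le|A|+(k/2-1)|A[2]|.$$
Here $|A[2]|\le4$, and $|A[2]|\le|A|/2$ because $j>0$. For $k=4,6$ both inequalities follow.

{\it Let $|G_x|>2$.} The groups $G_{xy}$, $y\in\Omega$, have trivial intersection. So two of them, $G_{xy}$ and $G_{xz}$, are distinct and of index two. By Lemma \ref{lem:three}, $N=\langle G_x,G_y\rangle=\langle G_x,G_z\rangle$ contains $G_x$ with index two. For any root $w\notin Tx$, the group $G_{xw}$ differs from $G_{xy}$ or from $G_{xz}$, and the same lemma gives $G_w\subset N$. Thus $N$ is generated by all stabilizers, and is normal. This means that $F=L\circ H$ as in Example \ref{ex:quadratic}. We have $\Lambda_\beta\ne\Lambda$, as $F$ is not Galois. We also have $|\Lambda|>2$, since otherwise $|G_x|\le2$.

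If $\Lambda$ is a four-group, $F$ is exceptional. In the other cases we use (\ref{eq:nu}). A M\"obius map which exchanges two points is an involution, so every element of $\Lambda_\beta\setminus I$ has $\beta$ as its set of fixed points. If $\Lambda$ is cyclic or dihedral, the existence of such an element would give $\Lambda_\beta=\Lambda$. Hence $\nu=2|I|$, where $I\ne\Lambda$ and $|I|\le|\Lambda|/2+2$. For $\Lambda=\mathfrak A_4,\mathfrak S_4,\mathfrak A_5$ we have $|I|=4,10,16$ and $|\Lambda_\beta\setminus I|\le2,2,4$ respectively. So $\nu\le n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
The first assertion follows from the Examples and Proposition \ref{prop:two}.

Galois functions satisfy (i), Chebyshev polynomials (ii), and exceptional functions (iv). An elliptic transformation satisfies (iii) unless it has at most three critical values. In that case $G$ is generated by at most three involutions with product one. Then $G$ is abelian and $F$ is Galois.

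Conversely, under (i) the covering $Z\to Z/G_x=\PP^1$ is unramified, so $G_x=1$. Under (ii), the covering $Z\to Z/G$ has ramification indices $(2,2,n)$. So $Z$ is rational, $G$ is dihedral of order $2n$, and $G_x$ is generated by a reflection; this is Example \ref{ex:cheb}. Under (iii) the indices are $(2,2,2,2)$. So $g(Z)=1$ and $G$ is generated by maps $u\mapsto c-u$. The translations in $G_x$ form a normal subgroup of $G$, which must be trivial. As $Z/G_x$ is rational, $G_x$ is generated by one map $u\mapsto c-u$; this is Example \ref{ex:elliptic}. Under (iv), $F$ is exceptional by Lemma \ref{lem:squares}.
\end{proof}

\begin{corollary}\label{cor:D}
Let $S$ be transversal and $n\ge3$.
\begin{itemize}
\item[(a)] $S$ is completely decomposed if and only if there are at most four singular members, or $F$ is exceptional and there are five.
\item[(b)] For every $n$, condition (\ref{eq:D}) implies that $S$ consists of $\lfloor (n-1)/2\rfloor$ conics, together with a line if $n$ is even. The converse holds if and only if $n\ne8$.
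\item[(c)] Condition (\ref{eq:D}) guarantees a conic of period $n$ if and only if $n$ is not divisible by the square of an odd prime.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is contained in the last proof, since a Galois function has at most three critical values and an exceptional one at most five. By (\ref{eq:RH}), condition (\ref{eq:D}) leaves no room for a fifth singular member. So it characterizes the elliptic transformations with $|A[2]|\le2$. Now (b) follows from Examples \ref{ex:elliptic} and \ref{ex:quadratic}. The only other case is that of three singular members, where $n=4$ and $S$ consists of three lines. A conic of period $n$ exists if and only if $A$ is cyclic. A non-cyclic $A$ with $|A[2]|\le2$ contains $E[p]$ for an odd prime $p$. If $p^2\mid n$, then $\Z/p\times\Z/(n/p)$ is such a group.
\end{proof}

In \cite{Dr}, the proof of necessity assumes that one of the conics has period $n$, which excludes Example \ref{ex:quadratic}. Sufficiency is derived there from cyclicity of the covering, which by (c) can fail already for $n=9$. Cyclicity can be tested on the pencil. The member vanishing at $\wp(0)$ has the set of roots $\wp(A)$. So, under (\ref{eq:D}), the group $A$ is cyclic if and only if this member is not divisible by the $p$-division polynomial of $E$ for any odd prime $p$ with $p^2\mid n$.

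\section{Partial decomposition}\label{sec:partial}

\subsection{The optimal bound}

\begin{theorem}\label{th:gap}
If the lines and conics contained in $S$ have total degree greater than $n/2+3$, then $S$ is completely decomposed. For every $n\ge16$ divisible by $8$ there is a curve, not completely decomposed, for which this total degree equals $n/2+3$.
\end{theorem}

The proof rests on an absolute bound for the number of common neighbours of two roots. For linked roots $x,y$ put
$$T(x,y)=\{\mu\in T:\ \mu y\text{ is linked to }x\}.$$
For an even function $\wp$ of degree two on an elliptic curve $E$, let $V_\wp\subset\PGL$ be the four-group of the maps $\wp(u)\mapsto\wp(u+e)$, $e\in E[2]$. The four critical values of $\wp$ form an orbit of $V_\wp$.

\begin{lemma}\label{lem:linked}
Let $x,y$ be linked, and let $E$ be the smooth curve with function field $\C(x,y)$. If $g(E)=0$, then $|T(x,y)|\le2$. If $g(E)=1$, we can write $x=\wp(u)$. Then every root in $\C(E)$ linked to $x$ has the form $\wp(u-c)$ with $2c\ne0$, and $T(x,y)=T\cap V_\wp$.
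\end{lemma}

\begin{proof}
Let $\iota$ be the involution of $E$ preserving $x$. A root in $\C(E)$ linked to $x$ has the form $x\circ\tau$, where $\tau$ is an involution not commuting with $\iota$.

In genus one take $\iota(u)=-u$. Then $\tau(u)=c-u$ with $2c\ne0$. If $\mu\wp(u-c)=\wp(u-c')$, then $\wp(u+c-c')$ is even. So $2(c-c')=0$ and $\mu\in V_\wp$. Conversely, for $\mu\in T\cap V_\wp$ the root $\mu y=\wp(u-c+e)$ is linked to $x$.

In genus zero let $y=x\circ\tau$, $\mu y=x\circ\tau'$ and $\gamma=\tau'\tau$. Then $\mu x=x\circ\gamma$, so $\gamma$ commutes with $\iota$. As $\tau\gamma\tau=\gamma^{-1}$, it also commutes with $\tau\iota\tau\ne\iota$. These two involutions preserve $s$, so they generate a finite group. We may therefore take them to be $1/u$ and $\zeta/u$ with $\zeta\ne1$. Then $\gamma(u)=\pm u^{\pm1}$, which leaves two possibilities for $\mu$.
\end{proof}

\begin{lemma}\label{lem:eight}
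If $d(x,z)=4$, then $|U(x)\cap U(z)|\le8$.
\end{lemma}

\begin{proof}
Let $Y$ be the smooth curve with function field $\C(x,z)$. Let $P$ and $Q$ be the groups of its automorphisms preserving $x$ and $z$ respectively. They have order at most four, and $P\cap Q=1$.

Let $y\in U(x)\cap U(z)$. From $[\C(x,y,z):\C(x)]\le d(x,y)d(y,z)\le4$ we see that $y$ is linked to both $x$ and $z$, and that $y\in\C(Y)$. So $\C(Y)$ is the compositum of two distinct quadratic extensions $\C(x,y)$ and $\C(y,z)$ of $\C(y)$. They are the fixed fields of commuting involutions $a\in P$ and $b\in Q$. We call $(a,b)$ the {\it type} of $y$. The curves $Y/a$ and $Y/b$ have genus at most one, and $Y/\langle a,b\rangle$ is rational, with function field $\C(y)$. The roots of the same type as $y$ are thus the $\mu y$ with $\mu\in T(x,y)\cap T(z,y)$. By (\ref{eq:genus}),
\begin{equation}\label{eq:small}
g(Y)\le3\ \text{ if three involutions of $P$, or three of $Q$, occur in types.}
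\end{equation}

{\it Step 1: there are at most four types.} Suppose there are at least five. Then $P$ and $Q$ are four-groups, and $g(Y)\le3$ by (\ref{eq:small}). Some $a_0\in P$ occurs in two types, and so commutes with $Q$. Likewise some $b_0\in Q$ commutes with $P$.

If there is a type $(a,b)$ with $a\ne a_0$ and $b\ne b_0$, then $P$ commutes with $Q$. So $(\Z/2)^4$ acts on $Y$ with rational quotient. Such a covering has at least five branch points, which gives $g(Y)\ge5$, a contradiction.

Hence the types are the five pairs containing $a_0$ or $b_0$. Formula (\ref{eq:genus}), applied to $Q$ acting on $Y/a_0$, shows that $Y/a_0$ is rational. So is $Y/b_0$. A hyperelliptic involution is unique, hence $g(Y)\le1$. Genus zero is impossible, because $\langle a_0,Q\rangle\cong(\Z/2)^3$. In genus one we may take $a_0(u)=-u$. The involutions commuting with it generate the group $\{\pm u+e:2e=0\}$ of order eight. This group cannot contain two four-groups with trivial intersection.

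{\it Step 2.} If each type has at most two roots, we are done. Otherwise, by Lemma \ref{lem:linked}, there is a root $y$ of type $(a,b)$ such that $Y/a$ and $Y/b$ are elliptic and $T(x,y)=T(z,y)=V$ is a four-group. The critical values of $y$ on these two curves form two orbits of $V$. The orbits are distinct, hence disjoint. So $Y\to Y/\langle a,b\rangle$ has eight branch points and $g(Y)=5$. By (\ref{eq:small}), at most two involutions of $P$ and two of $Q$ occur in types. We show that no other type contains $a$ or $b$. Then there are at most two types, each with at most four roots, and the lemma follows.

By symmetry it suffices to exclude a root $y'$ of type $(a',b)$ with $a'\ne a$. On $Y/b$ we have $z=\wp(u)$, $y=\wp(u-c)$, $y'=\wp(u-c')$, and $\C(y)\ne\C(y')$. Therefore $y$ and $y'$ are linked, and $T(y',y)=V_\wp=V$. Since $G_{xy}\ne G_{xy'}$, Lemma \ref{lem:three} gives
$$\C(x)\cap\C(y)=\C(y')\cap\C(y)=\C(H(y))$$
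for a function $H$ of degree two. The automorphisms exchanging $y$ with $x$ and with $y'$ preserve this field. So
$$H(x)=\rho H(y),\qquad H(y')=\rho'H(y),\qquad \rho,\rho'\in\PGL.$$
Let $\sigma\in T$ be the involution preserving $H$. The conjugate of $y$ over $\C(x)$ is $\sigma y$, so $\sigma\in V$. Take $\mu\in V\setminus\langle\sigma\rangle$. It commutes with $\sigma$, so $H\circ\mu=\bar\mu\circ H$ with $\bar\mu\ne1$.

The maps $1,\rho,\rho',\bar\mu$ are distinct, because $x,y,y'$ lie in different $T$-orbits. Any two of the roots $y,x,y',\mu y$ form a symmetric pair, so the quotient of any two of these maps is an involution. They therefore generate a group of exponent two, which has order at most four. Hence $\rho'=\bar\mu\rho$. This gives $H(y')=H(\mu x)$ and $y'\in Tx$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Let $\nu>n/2+4$. Any two sets $U(x)$, $U(z)$ share at least $2\nu-n>8$ roots. For such a root $y$, the degree $[\C(x,y,z):\C(x)]$ divides $4$, and so does $d(x,z)$. By Lemma \ref{lem:eight}, $d(x,z)\le2$. Proposition \ref{prop:two} now gives $\nu=n$.

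For sharpness take $F=H^m+H^{-m}$, with $H$ as in (\ref{eq:H}) and $m\ge4$ even. In (\ref{eq:nu}) the group $\Lambda$ is dihedral of order $2m$, $\beta=\{2,3\}$, $\Lambda_\beta=1$ and $|I|=m+2$. So $n=4m$ and $\nu=n/2+4<n$.
\end{proof}

\subsection{Conic components of transversal curves}

Conic components of small period appear in the work of Toma and Trautmann, see \cite{Tr1} and the concluding remarks of \cite{Dr}. In the transversal case we can describe all conic components at once.

\begin{theorem}\label{th:transversal}
Let $S$ be transversal. Then $F=F_1\circ F_0$ with $S_2=S(F_0)$. Thus the lines and conics of $S$ form a completely decomposed Poncelet-Darboux curve, and $1+\deg S_2$ divides $n$.

For $n\ge5$, the largest value of $\deg S_2$ among transversal curves which are not completely decomposed is $n/p-1$, where $p$ is the least prime factor of $n$.
\end{theorem}

A conic component of a transversal curve meets $K$ in four distinct points. So its preimage in $\PP^1\times\PP^1$ is an irreducible curve $E$ of genus one. In particular $T$ has no element of order greater than two, and $|T|\in\{1,2,4\}$. By Lemma \ref{lem:linked}, an edge of the conic has the form $\{\wp(u),\wp(u-c)\}$. Its cycle consists of the roots $\wp(u-jc)$, and the period $m$ is the order of $c$. If $m$ is even, translation by $mc/2$ gives a nontrivial element of $T\cap V_\wp$.

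We will use a theorem of Mader (\cite{Mad}, see \cite[Lemma 3.3.3]{GR}): {\it in a finite connected vertex-transitive simple graph of valency $k$, at least $k$ edges leave every nonempty proper set of vertices.}

\begin{lemma}\label{lem:cuts}
Let $S$ be transversal. Let $S'\subset S$ consist of $l$ lines and $q$ conics, $q_0$ of them of even period, and suppose that its graph is connected. Let $r_0$ singular members be squares. For the remaining $r_1$, let $X_1,\dots,X_{r_1}\subset\Omega$ be the fixed sets of their local monodromy involutions $g_i$. Then:
\begin{itemize}
\item[(a)] $\sum|X_i|=(r_0+r_1-4)n+4$;
\item[(b)] at least $l+2q$ edges leave each $X_i$, and the sum over $i$ of the numbers of these edges is $8q$;
\item[(c)] $r_0\le\min(3,\,1+l+q_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is (\ref{eq:RH}), and the lower bound in (b) is Mader's theorem. No edge of a line leaves $X_i$, since $T$ commutes with $G$. For a conic, the points of $E$ over a critical value correspond to the orbits of the local monodromy on oriented edges $(x,y)$. The function $x$ is ramified exactly at the orbits formed by two edges which start at a fixed root and end at moved roots. It has four ramification points, all over critical values of $F$. So each conic contributes eight edges.

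For (c), write $F=L\circ H$ as in Lemma \ref{lem:squares}. Each component of $S'$ determines an element $\rho$ of $(\Z/2)^{r_0-1}$ such that $H(y)=\rho H(x)$ on all its edges. By connectedness these elements generate the group. A cycle of odd length forces $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transversal}]
By Lemma \ref{lem:blocks}, applied to $S_2$, the first assertion reduces to the following: {\it if the graph of $S_2$ is connected, then $S=S_2$.} We prove this by induction on $n$, the case $n\le3$ being trivial. Recall from Corollary \ref{cor:D} that a transversal curve with $r_0+r_1\le4$ is completely decomposed.

{\it Step 1: the case $T=1$.} There are no lines, and all periods are odd. It suffices to show that $z\in U(x)$ whenever $\{x,y\}$ and $\{y,z\}$ are edges of conics $C$ and $C'$. For $C=C'$ this follows from the form of the cycles. For $C\ne C'$, pass to the right factor which Lemma \ref{lem:blocks} attaches to $C\cup C'$. It is enough to show that $r_0+r_1\le4$ for this factor.

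Lemma \ref{lem:cuts} gives $r_0\le1$ and $r_1\le4$. So assume $r_1=4$. Then exactly four edges leave each $X_i$. A cycle of $C$ or $C'$ which meets $X_i$ is preserved by $g_i$. It either lies in $X_i$, or is reflected; in the latter case it has one vertex in $X_i$ and contributes two leaving edges. So exactly two cycles are reflected, and we may assume that at most one of them belongs to $C$. If there is one, remove its fixed vertex from $X_i$. We obtain a union $X'$ of cycles of $C$ with at most four leaving edges.

Suppose $X'\ne\emptyset$, and contract each cycle of $C$ to a point. Since $G$ is transitive on the edges of $C'$, we get a connected vertex-transitive graph without loops, in which all edges have the same multiplicity. Its valency is twice the period of $C$, hence at least six. This contradicts Mader's theorem. So $|X_i|\le1$ for all $i$, and Lemma \ref{lem:cuts}(a) gives $r_0+r_1\le4$.

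{\it Step 2: if $T\ne1$, then $T\subset V_\wp$ for every conic $C\subset S$.} If $|T|=2$ and the period is even, this was noted above. Otherwise pass to the right factor attached to the union of $C$ and all lines of $S$. If $|T|=2$, then $l=q=1$ and $q_0=0$, so $r_0\le2$ and $r_1\le2$. If $|T|=4$, then $l=3$ and $q=1$, so $r_0\le3$ and $r_1\le1$. In both cases the curve of this factor is completely decomposed. So, for an edge $\{x,y\}$ of $C$ and any $\mu\in T$, the root $\mu y$ is linked to $x$. Now apply Lemma \ref{lem:linked}.

{\it Step 3: descent.} Let $\sigma\in T$ be an involution, and write $F=\bar F\circ H$, where $H$ is the quotient by $\sigma$. The elements of $T$ commute with $\sigma$, and descend to symmetries of $\bar F$. For a conic of $S$, Step 2 gives $\sigma\wp(u)=\wp(u+e)$. So $\bar\wp=H\circ\wp$ is an even function of degree two on $\bar E=E/\langle e\rangle$, and $H$ sends an edge of the conic to $\{\bar\wp(u),\bar\wp(u-c)\}$. Thus $H$ maps the graph of $S_2$ onto a connected spanning subgraph of the graph of the lines and conics of $S(\bar F)$. By induction, $S(\bar F)$ is completely decomposed.

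If $\bar F$ is Galois, its group has exponent two, and (\ref{eq:nu}) gives $\nu=n$. Otherwise the lines of $S(\bar F)$ do not give a connected graph. So some conic of $S$ is mapped to a conic $\bar C$, whose elliptic curve is then $\bar E$. Since $E\to\bar E$ is unramified, the critical values of $H$ are critical values of $\bar\wp$ on $\bar E$. The curve $\bar E$ is a quotient of the Galois closure of $\bar F$, so these values lie over critical values of $\bar F$. Hence $F$ and $\bar F$ have the same critical values. If there are at most four, we are done.

It remains to exclude an exceptional $\bar F=L\circ H'$ with five critical values. In the notation of Example \ref{ex:quadratic}, the critical values $b_1,b_2$ of $H'$ then lie in distinct free orbits of the four-group $\Lambda$. The only line of $S(\bar F)$ is given by $H'(y)=H'(x)$. The three conics are $H'(y)=\rho H'(x)$, $\rho\ne1$. On their elliptic curves $x$ has the sets of critical values $H'^{-1}(\rho\beta)$, which are pairwise disjoint. Only one of these sets can contain the critical values of $H$, so only one conic occurs as $\bar C$. Then $H'$ takes only two of its four values on our connected spanning subgraph, a contradiction. The first assertion is proved.

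If $\nu<n$, then $\nu\le n/p$, since $\nu$ divides $n$. Let $F_0$ be an elliptic transformation with cyclic $A$ of order $n/p$, and let $F_1$ be a general function of degree $p$. Then $F_1\circ F_0$ is transversal and has $\nu\ge n/p$. For $n\ge5$ it has $2p-2\ge8$ critical values if $n=p$, and $2p+2\ge6$ otherwise. By Corollary \ref{cor:D}, its curve is not completely decomposed.
\end{proof}

\section{From Marden curves to Poncelet polygons}\label{sec:marden}

Let $\alpha_j=(\xi_j,\eta_j)$, $j=1,\dots,n$, be $n\ge3$ points of the plane, no three collinear, with nonzero masses $m_j$. Put $v_j=(\xi_j,\eta_j,1)/m_j$, and regard lines as linear forms $\ell$. In line coordinates the {\it Marden curve} \cite{Ma} is
$$M:\quad\sum_j\prod_{i\ne j}\ell(v_i)=0.$$
We call it completely decomposed if $M$ is a union of lines and conics of the dual plane.

The line $\ell(v_i)=0$ of the dual plane meets $M$ transversally at the $n-1$ points which represent the lines $\alpha_i\alpha_j$. Hence each component of degree $d$ defines a $d$-regular graph on the points $\alpha_j$. At the point representing $\alpha_i\alpha_j$, the tangent to $M$ is $\ell(v_i+v_j)=0$. So the line $\alpha_i\alpha_j$ touches the envelope at $v_i+v_j$, the point dividing the segment in the ratio $m_i:m_j$.

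If the $\alpha_j$ lie on a conic, then in suitable Darboux coordinates $\ell(v_j)=(x-a_j)(y-a_j)/c_j$. In this case
\begin{equation}\label{eq:MS}
M=S(F),\qquad F(z)=\sum_j\frac{c_j}{z-a_j}.
\end{equation}
We do not assume that such a conic exists.

\begin{proposition}\label{prop:marden}
For arbitrary nonzero masses, suppose that $M$ contains two conics whose graphs are connected. Then the $\alpha_j$ lie on a conic, and $M$ is completely decomposed.
\end{proposition}

\begin{proof}
Let the quadratic forms $q,q'$ define the envelopes of the two conics. For an edge $\{i,j\}$ of the first, tangency at $v_i+v_j$ means $q(v_i+v_j,v_i)=q(v_i+v_j,v_j)=0$. Hence $q(v_i)=q(v_j)$. This value is not zero, because two distinct tangents pass through $\alpha_i$. By connectedness we may normalize the forms so that $q(v_j)=q'(v_j)=1$ for all $j$. Then all $\alpha_j$ lie on $q-q'=0$. This curve is smooth, since $n\ge5$ and no three points are collinear. Now apply (\ref{eq:MS}) and Theorem \ref{th:darboux}.
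\end{proof}

\begin{theorem}\label{th:marden}
Let the points be real and the masses positive. Then $M$ is completely decomposed if and only if, after renumbering, the $\alpha_j$ are the consecutive vertices of a convex polygon inscribed in a conic, and another conic touches each side $[\alpha_j,\alpha_{j+1}]$ at the point dividing it in the ratio $m_j:m_{j+1}$.
\end{theorem}

\begin{proof}
Suppose that the two conics exist. The dual of the second is tangent to $M$ at $n$ points. Since $2n>2(n-1)$, it is a component of $M$. Apply (\ref{eq:MS}) and Theorem \ref{th:darboux}.

For the converse, let $\theta$ be a unit vector and $h_j=\langle\alpha_j,\theta\rangle$. The line $\langle\cdot,\theta\rangle=h$ belongs to $M$ when
$$\sum_jm_j\prod_{i\ne j}(h-h_i)=0.$$
No three of the $h_j$ coincide. A repeated value is a root, and by positivity there is a root strictly between any two consecutive distinct values. So there are $n-1$ simple real roots $\lambda_1(\theta)<\dots<\lambda_{n-1}(\theta)$.

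Each branch $\lambda_k$ is a connected set of smooth points of $M$, and so lies in one component. A component of degree $d$ contains exactly $d$ branches. The branches $\lambda_k$ and $\lambda_{n-k}$ consist of the same lines, because $\lambda_{n-k}(\theta)=-\lambda_k(-\theta)$. So, if $M$ is completely decomposed, for each $k<n/2$ there is a conic $C_k$ containing exactly these two branches. The edges of its graph are the lines $\alpha_i\alpha_j$ which have exactly $k-1$ of the points on one side.

The edges of $C_1$ are the sides of the convex hull. Its graph is $2$-regular on all the points, so the points are in convex position. Number them cyclically. Then the graph of $C_k$ joins $j$ to $j\pm k$, and the envelope of $C_1$ touches the sides at the required points.

It remains to find the circumscribed conic. For $n\le4$ its existence is clear. For $n=5$ and $n\ge7$ there is a $k$ prime to $n$ with $1<k<n/2$, and Proposition \ref{prop:marden} applies to $C_1$ and $C_k$. For $n=6$ the graph of $C_2$ consists of two triangles circumscribed about one conic. Their two triples of sides span a pencil of cubic forms. The Poncelet-Darboux curve of this pencil has degree two and passes through the six vertices.
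\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The role of the hypotheses}

Transversality cannot be dropped from Theorem \ref{th:transversal}: in the extremal curves of Theorem \ref{th:gap}, the number $\nu=n/2+4$ does not divide $n$.

Theorem \ref{th:gap} is not a statement about permutation groups alone. Take the product of two symmetry groups of a square and a regular group $(\Z/2)^k$, acting on $n=4\cdot4\cdot2^k$ points. All pairs are symmetric and $\nu=3n/4$. For $k\ge1$ the theorem therefore shows that this group is not the monodromy group of a rational function.

\subsection{Masses of both signs}

Marden's theorem allows arbitrary nonzero real masses. We do not know whether complete decomposition of $M$ then forces the points onto a conic. Proposition \ref{prop:marden} shows this when two of the conics have connected graphs. A positive answer in general would, by (\ref{eq:MS}), turn Theorem \ref{th:criterion} into the list of all completely decomposed Marden curves.

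\end{document}
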